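# Universality for Moduli of NSNS Supergravity Solutions on Gerbes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spaces which occur as compact connected components of moduli spaces of NSNS supergravity solutions on closed manifolds: they are exactly the connected finite polyhedra. We also prove Murphy's law for these moduli spaces: every germ of a real algebraic set defined over $\mathbb Q$ is a Kuranishi space. All these spaces are realised on gerbes of non-torsion class, by linearly stable, locally homogeneous solutions with constant dilaton. It follows that every finite homotopy type is a retract of the space underlying one of the moduli $\infty$-stacks of Bunk and Shahbazi. The proof turns stable multigraded modules into solutions on $\mathrm{SU}(2)^m\times\mathrm{SU}(N)$ and shows that, on a suitable finite quotient, these solutions have no further deformations.

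## 1. Introduction

An *NSNS solution*, or steady generalised Ricci soliton, on a closed connected manifold $M$ consists of a Riemannian metric $g$, a closed 3-form $H$ and a function $f$, the dilaton, such that
$$\operatorname{Ric}_g-\tfrac14H^2+\nabla^2f=0,\qquad d^*H+\iota_{\nabla f}H=0. \tag{1.1}$$
We use the normalisation of [GS], with $H^2_{ab}=H_{acd}H_b{}^{cd}$. The dilaton equation follows from (1.1) for a suitable constant level, and $(g,H)$ determines $f$ up to a constant. Charge quantisation makes $H$ the curvature of a connection on a gerbe $\mathcal G$. Bunk and Shahbazi [BS] constructed the moduli $\infty$-stack $\mathbb M\mathrm{dl}_{NS}(\mathcal G)$ of solutions modulo all symmetries of $\mathcal G$. They pointed out how little is understood about these moduli when $\mathcal G$ is topologically non-trivial.

Without flux, the solutions are Ricci-flat metrics, and those of special holonomy have unobstructed deformations (see [No]). With flux, Lee [Le] showed that the local moduli are real analytic sets and found obstructed deformations of the round 3-sphere. Known solutions include Streets' family on $S^3$ [St1] and the homogeneous examples of [PR, LW]. Other work points towards rigidity. Streets' family is conjectured to account for all three-dimensional solutions with flux [St2], and on a compact simple group every left-invariant solution is standard [CYCN].

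Here we show that, in general, NSNS moduli are as complicated as their analytic nature allows. We are not aware of an earlier universality theorem for these equations. Our statements concern the full moduli space, with no symmetry or supersymmetry imposed on nearby solutions.

Several ingredients come from earlier work.

- Encoding equations by points and lines goes back to von Staudt and Mnëv [Mn]; see also [KM] and Vakil's Murphy's law [Va]. Payne [Pa] and Schmiermann [Sc] carried such encodings to toric bundles and multigraded modules.
- The link between homogeneous gauge fields and quivers appears in [AG].
- The frame expression for the action is due to Ševera and Valach [SV].
- The algebraic conditions in Section 5.2 are a case of the F-term and D-term equations of [ADG], which extend work of Getzler [Ge].

What we add is an exact reduction of these conditions to King's moment map equation, together with the control of all nearby solutions and all equivalences between them.

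## 2. Overview of main results

### 2.1. Moduli spaces

For $\mathfrak h\in\mathrm H^3(M;\mathbb R)$, take the solutions $(g,H)$ with $[H]=\mathfrak h$, in the $C^\infty$-topology. Let $\mathfrak M(M,\mathfrak h)$ be their quotient by the diffeomorphisms which preserve $\mathfrak h$.

Solutions are the critical points of a functional $\lambda$, and a solution is *linearly stable* if the Hessian of $\lambda$ is non-positive there. Its *Kuranishi space* is the germ of the set of solutions in a slice, viewed as a reduced real analytic set (Section 3).

**Theorem 2.1.** *Let $Z\subset\mathbb R^n$ be a non-empty compact set defined by finitely many polynomial equations and non-strict inequalities with rational coefficients. There exist a closed connected oriented manifold $M$ with finite fundamental group, and a gerbe $\mathcal G$ on $M$ with real class $\mathfrak h\ne0$, such that:*

1. *$\mathfrak M(M,\mathfrak h)$ is the set of isomorphism classes of points of $\mathbb M\mathrm{dl}_{NS}(\mathcal G)$.*
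2. *$Z$ is homeomorphic to an open and closed subset of $\mathfrak M(M,\mathfrak h)$.*
3. *The solutions in this subset are locally homogeneous and linearly stable, and have constant dilaton.*
4. *If no inequalities are used, these solutions form a smooth family over $Z$, and the Kuranishi space at $z\in Z$ is analytically isomorphic to the germ $(Z,z)$.*

Together with a triangulation result (Theorem 4.2), this gives a complete topological answer for compact components.

**Theorem 2.2.** *A non-empty space is homeomorphic to a compact connected component of some $\mathfrak M(M,\mathfrak h)$ if and only if it is a connected finite polyhedron.*

In particular, every closed connected smooth manifold is such a component, and every finitely presented group is the fundamental group of one.

**Corollary 2.3** (Murphy's law). *The germ at any point of any real algebraic set defined over $\mathbb Q$ is the Kuranishi space of a linearly stable NSNS solution on a gerbe.*

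### 2.2. Moduli $\infty$-stacks

Let $S$ be the underlying-space functor used in [BS].

**Corollary 2.4.** *Every non-empty finite polyhedron is a homotopy retract of $S\,\mathbb M\mathrm{dl}_{NS}(\mathcal G)$ for some gerbe $\mathcal G$ on a closed manifold.*

The dimension of $M$ and the order of $\pi_1M$ depend on $Z$. We do not prove universality in a fixed dimension or for simply connected manifolds.

### Notation

Constant multiples of $(g,H)$ are again solutions, so we treat integrality only at the end. Pairings and brackets are extended complex bilinearly. For a matrix $A$ we write $|A|^2=\operatorname{tr}AA^\dagger$.

# Part I. The action and its critical points

## 3. Generalised metrics and slices

In this section we fix our conventions and collect the local theory.

### 3.1. The action in a frame

Fix a closed 3-form $H_0$. The bundle $E=TM\oplus T^*M$ carries the pairing $\langle X+\xi,X+\xi\rangle=\xi(X)$ and the $H_0$-twisted Dorfman bracket. For a section $s$, we write $\partial_s$ and $\operatorname{div}s$ for the derivative along, and the divergence of, its vector part. We have
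$$[a,[b,c]]=[[a,b],c]+[b,[a,c]],\qquad \partial_a\langle b,c\rangle=\langle[a,b],c\rangle+\langle b,[a,c]\rangle=\langle a,[b,c]+[c,b]\rangle, \tag{3.1}$$
and therefore
$$\langle[s,a],b\rangle=\langle s,[a,b]\rangle-\partial_a\langle s,b\rangle+\partial_b\langle s,a\rangle. \tag{3.2}$$

A *generalised metric* is a maximal positive subbundle $V\subset E$. It is equivalent to a pair $(g,b)$ of a metric and a 2-form, and we set $H=H_0+db$. We write $s=s_++s_-$ for the decomposition $E=V\oplus V^\perp$, so that $\langle s,\bar s\rangle=|s_+|^2-|s_-|^2$.

Let $\lambda(V)$ be the lowest eigenvalue of $-4\Delta+R-\frac1{12}|H|^2$. The critical points of $\lambda$ are exactly the solutions of (1.1), with $e^{-f/2}$ the ground state [OSW], [GS, Ch. 6].

**Lemma 3.1** ([SV]). *Let $e_a$ be a global orthonormal frame of $V$, and fix any smooth positive density on $M$. Set $c_{abc}=\langle[e_a,e_b],e_c\rangle$ and*
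$$A_a=2\partial_{e_a}\psi+\psi\operatorname{div}e_a,\qquad U=\tfrac16\sum c_{abc}^2-\tfrac12\sum\big|[e_a,e_b]_-\big|^2 .$$
*Then $\lambda(V)$ is the minimum of $\mathcal F(V,\psi)=\int\big(\sum A_a^2+U\psi^2\big)$ subject to $\int\psi^2=1$.*

*Proof.* The term $A_a$ is twice the Lie derivative of the half-density defined by $\psi$, so we may use the Riemannian density. We may also take $b=0$ and $e_a=X_a+gX_a$.

Put $\omega_{abc}=g(\nabla_{X_a}X_b,X_c)$. The definition of the bracket gives
$$c_{abc}=\omega_{abc}+\omega_{bca}+\omega_{cab}+\tfrac12H_{abc},\qquad\langle[e_a,e_b],X_c-gX_c\rangle=\omega_{cab}+\tfrac12H_{abc}.$$
Hence $U=\sum\omega_{abc}\omega_{bca}-\frac1{12}|H|^2$. The claim follows on integrating by parts, because
$$R=\sum\omega_{abc}\omega_{bca}-\sum\big(2X_a\operatorname{div}X_a+(\operatorname{div}X_a)^2\big).\qquad\square$$

### 3.2. Kuranishi spaces

Let $V$ be a solution. Extend $\gamma\in\Gamma(\operatorname{Hom}(V,V^\perp))$ to a skew endomorphism of $E$, and set $V_\gamma=e^\gamma V$. The infinitesimal gauge transformations are $\gamma_s=[s,\cdot\,]_-$ for $s\in\Gamma(E)$. Using the $L^2$-product weighted by $e^{-f}$, let $\delta$ be the adjoint of $s\mapsto\gamma_s$, and let $\mathcal E$ be the gradient of $\gamma\mapsto\lambda(V_\gamma)$.

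The *Kuranishi space* is the germ at $0$ of
$$\mathcal K=\{\gamma:\ \delta\gamma=0,\ \mathcal E(\gamma)=0\}.$$
We work in $C^{k,\alpha}$ with $k$ large, and use the following results [Le, Thm. 1.1, Thm. 1.6, Prop. 3.1].

- The functional $\lambda$ and its gradient are real analytic.
- The Hessian $\mathcal E'(0)$ takes values in $\ker\delta$. On $\ker\delta$ it agrees with a positive multiple of $-\nabla^*\nabla$ plus a symmetric curvature term, where $\nabla$ is built from the two Bismut connections.
- Near $0$, the set $\mathcal K$ is an analytic subset of a finite-dimensional analytic submanifold. By ellipticity, it consists of smooth sections and carries the $C^\infty$-topology.

We also need the slice theorem of Ebin and Rubio–Tipler [RT] in the following form.

**Lemma 3.2.** *Every solution in the same flux class which is sufficiently $C^\infty$-close to $V$ is diffeomorphic to $V_\gamma$ for a small $\gamma\in\mathcal K$.*

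*Proof.* Take $H_0=H$. By Hodge theory, the nearby solution is given by a pair $(g',b')$ close to $(g,0)$. Let a small $s=X+\xi\in C^{k+1,\alpha}(E)$ act on this pair as follows: pull back along $\exp X$, then add to the 2-form both $d\xi$ and the transgression of $H$ along $\exp tX$.

This action is $C^1$ with values in $C^{k,\alpha}$ when $(g',b')$ is measured in $C^{k+3}$. Up to signs, its derivative in $s$ is $s\mapsto\gamma_s$. The complex $C^\infty(M)\xrightarrow{d}\Gamma(E)\to\Gamma(\operatorname{Hom}(V,V^\perp))$ is elliptic at $\Gamma(E)$, so the image of this derivative is a closed complement of $\ker\delta$. The implicit function theorem gives $\gamma$. The resulting diffeomorphism is an isometry of smooth metrics, hence smooth. $\square$

## 4. Compact components are polyhedra

In this section we embed each compact component into a Euclidean space by means of analytic invariants.

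Fix an integer $s>\frac12\dim M+1$, and let $G(x,y)$ be the kernel of $(1-\Delta_g)^{-s}$. Consider the continuous functions
$$G(x,y),\qquad H_x\big(\nabla_xG(x,y_1),\nabla_xG(x,y_2),\nabla_xG(x,y_3)\big). \tag{4.1}$$
A *moment* of $(g,H)$ is the integral over some $M^r$, with respect to the Riemannian measure, of a monomial in the functions (4.1) evaluated at the variables $x_1,\dots,x_r$.

Moments are diffeomorphism invariant. For $k$ large they are all analytic in $(g,H)\in C^k$, since $(1-\Delta_g)^{-s}$ depends analytically on $g$ as a map of Sobolev spaces $H^{-s}\to H^s$.

**Lemma 4.1.** *Pairs with the same moments are diffeomorphic. In particular, $\mathfrak M(M,\mathfrak h)$ is Hausdorff.*

*Proof.* We adapt Gromov's reconstruction argument for metric measure spaces. The two volumes agree. Evaluate (4.1) on a sequence of independent, uniformly distributed points. The resulting random array is bounded, so its law is determined by the moments. Almost every sequence is equidistributed. Hence the two pairs admit equidistributed sequences $(x_i)$ and $(x_i')$ with the same array.

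The expression $G(x,x)+G(y,y)-2G(x,y)$ is the square of a metric which induces the topology of $M$. Thus $x_i\mapsto x_i'$ extends to a homeomorphism $\Phi$ preserving the measure and the functions (4.1).

It follows that $\Phi$ intertwines the Laplacians. It therefore preserves smooth functions and, by comparison of symbols, is an isometry. The vectors $\nabla_xG(x,y)$, $y\in M$, span $T_xM$, because $(1-\Delta)^{-s}$ is injective on distributions. So $\Phi$ also preserves $H$. $\square$

**Theorem 4.2.** *Every compact connected component $C$ of $\mathfrak M(M,\mathfrak h)$ is a finite polyhedron.*

*Proof.* By Section 3.2, finitely many Kuranishi families cover $C$. Each is parameterised by the intersection of an analytic set with a closed ball. Keeping only the connected components which map to $C$, we obtain a compact semianalytic set $B$ surjecting onto $C$.

The ring of analytic germs along a product of closed balls is Noetherian [Fr]. Hence the functions $I(b)-I(b')$ on $B\times B$, where $I$ ranges over all moments, have the same common zeros as finitely many of them. By Lemma 4.1, these finitely many moments embed $C$ into some $\mathbb R^r$. The image is an analytic image of $B$. It is therefore compact and subanalytic, hence triangulable [Ha]. $\square$

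## 5. Constant solutions on compact Lie groups

In this section we write the action as a signed sum of squares. This yields both a supply of solutions and a cohomological description of their zero modes.

### 5.1. A sum of squares

In the setting of Lemma 3.1, let $J$ be an orthogonal complex structure on $V$ which is constant in the frame. Let $\varepsilon_j$ be a unitary basis of its $\mathrm i$-eigenspace $\mathfrak l$, also constant in the frame. Set
$$\mu=\mathrm i\sum[\varepsilon_j,\bar\varepsilon_j]=-\tfrac12\sum[e_a,Je_a],\qquad \mathsf m=\psi\mu-\sum A_aJe_a,$$
$$C=\sum\big|\langle[\varepsilon_j,\varepsilon_k],\varepsilon_l\rangle\big|^2,\qquad F=\sum\big|[\varepsilon_j,\varepsilon_k]_-\big|^2 .$$

**Lemma 5.1.** *For every $\psi$ and every $\xi\in\Gamma(E)$,*
$$\mathcal F(V,\psi)=\int\langle\mathsf m,\mathsf m\rangle+\psi^2\big(\tfrac43C-2F\big),\qquad\int\psi\langle\xi,\mathsf m\rangle=-\tfrac12\int\psi^2\sum\langle[\xi,e_a],Je_a\rangle. \tag{5.1}$$

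*Proof.* For sections $a,b,c,d$ with constant pairings, $c_{abc}=\langle[a,b],c\rangle$ is totally skew, and (3.1) gives
$$\langle[a,b],[c,d]\rangle+\langle[b,c],[a,d]\rangle-\langle[a,c],[b,d]\rangle=\partial_ac_{bcd}-\partial_bc_{acd}+\partial_cc_{abd}-\partial_dc_{abc}.$$
Put $P=\sum\langle[\varepsilon_j,\varepsilon_k],[\bar\varepsilon_j,\bar\varepsilon_k]\rangle$ and $P'=\sum\langle[\varepsilon_j,\bar\varepsilon_k],[\bar\varepsilon_j,\varepsilon_k]\rangle$. Summing the identity over $(a,b,c,d)=(\varepsilon_j,\bar\varepsilon_j,\varepsilon_k,\bar\varepsilon_k)$ yields
$$P'=P+\langle\mu,\mu\rangle+2\sum\partial_{e_a}\langle\mu,Je_a\rangle.$$
With $C'=\sum|\langle[\varepsilon_j,\varepsilon_k],\bar\varepsilon_l\rangle|^2$, we have $P=C+C'-F$ and $\sum c_{abc}^2=2C+6C'$. Therefore
$$U=P+P'-\tfrac13\sum c_{abc}^2=\langle\mu,\mu\rangle+2\sum\partial_{e_a}\langle\mu,Je_a\rangle+\tfrac43C-2F .$$
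Since $\int\psi^2\partial_{e_a}u=-\int\psi A_au$ for every function $u$, the first formula follows. The second follows in the same way from (3.2), which gives
$$\sum\langle[\xi,e_a],Je_a\rangle=-2\langle\xi,\mu\rangle-2\sum\partial_{e_a}\langle\xi,Je_a\rangle.\qquad\square$$

### 5.2. Solutions and their Hessians

Let $G$ be a compact connected Lie group with a bi-invariant metric $\kappa$ and normalised Haar measure. Let $\mathfrak d=\mathfrak g^+\oplus\mathfrak g^-$ be the sum of two copies of its Lie algebra, with pairing $\kappa\oplus-\kappa$. Take for $H_0$ the Cartan form $-\kappa([\cdot,\cdot],\cdot)$. Using left- and right-invariant vector fields, the map
$$(u,v)\longmapsto u^l-v^r+\kappa(u^l+v^r)$$
is an isometric trivialisation $E\cong G\times\mathfrak d$ which preserves the brackets of constant sections [ABM, Sec. 3]. The group $G^+\times G^-$ acts on $G$ by right and left translations, respectively, and on constant sections by the adjoint action.

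A maximal positive subspace $V\subset\mathfrak d$ is thus a generalised metric, which we call *constant*. Constant sections are divergence-free, so the ground state is $\psi=1$ and $\lambda(V)=U$. By (3.2),
$$\delta\gamma=0\iff\sum[e_a,\gamma e_a]=\sum\operatorname{div}(\gamma e_a)\,e_a. \tag{5.2}$$
At a constant metric, the first variation of $\lambda$ is the integral of the variation of $U$. The latter is a constant-coefficient linear expression in the variation of the frame and its derivatives. Hence *the gradient of $\lambda$ at a constant metric is constant.*

We now assume the following.

> **(A)** $V$ and $J$ are constant and invariant under a torus $T\subset G^+\times G^-$ with Lie algebra $\mathfrak t\subset V$. Moreover, $\mathfrak l$ is a subalgebra of $\mathfrak d_{\mathbb C}$, and $\mu\in\mathfrak t$.

For $e\in V$ and $s\in\Gamma(V^\perp)$, put $\nabla_es=[e,s]_-$. This operator is skew-adjoint. Since $V^\perp_{\mathbb C}=\mathfrak l^\perp/\mathfrak l$, it defines a representation of $\mathfrak l$ on $\Gamma(V_{\mathbb C}^\perp)$. We view $\gamma|_{\mathfrak l}$ as a 1-cochain, with Chevalley–Eilenberg differential $d_{\mathfrak l}\gamma$, and we put $d^*_{\mathfrak l}\gamma=-\sum\nabla_{\bar\varepsilon_j}(\gamma\varepsilon_j)$.

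**Proposition 5.2.** *Under* (A), *$V$ is an NSNS solution. If $\gamma$ is $T$-invariant and $\delta\gamma=0$, then*
$$\lambda(V_{t\gamma})=\lambda(V)-t^2\big(4\|d_{\mathfrak l}^*\gamma\|^2+2\|d_{\mathfrak l}\gamma\|^2\big)+O(t^3).$$

*Proof.* Let $\xi\in\mathfrak t$ be the value of $\mu$ at $V$. For any $T$-invariant $\gamma$, transport the frame and $J$ by $e^{t\gamma}$. This map commutes with $[\xi,\cdot\,]$, so $\sum\langle[\xi,e_a],Je_a\rangle=-2\langle\xi,\xi\rangle$ for all $t$. For $\int\psi^2=1$, the two formulas (5.1) combine to
$$\mathcal F(V_{t\gamma},\psi)=\langle\xi,\xi\rangle+\int\langle\mathsf m-\psi\xi,\mathsf m-\psi\xi\rangle+\psi^2\big(\tfrac43C-2F\big). \tag{5.3}$$
Along any path $\psi=1+t\dot\psi+O(t^2)$, the integrand is $O(t^2)$. The gradient of $\lambda$ at $V$ is $T$-invariant, so it vanishes.

Now let $\delta\gamma=0$. Since $[\mathfrak l,\mathfrak l]$ is orthogonal to $V^\perp$, the first variation of $\langle[\varepsilon_j,\varepsilon_k],\varepsilon_l\rangle$ vanishes, and $C=O(t^4)$. The first variation of $[\varepsilon_j,\varepsilon_k]_-$ is
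$$\nabla_{\varepsilon_j}(\gamma\varepsilon_k)-\nabla_{\varepsilon_k}(\gamma\varepsilon_j)-\gamma[\varepsilon_j,\varepsilon_k]=d_{\mathfrak l}\gamma(\varepsilon_j,\varepsilon_k).$$

Put $\zeta=\sum[\bar\varepsilon_j,\gamma\varepsilon_j]$, so that $\dot\mu=\mathrm i(\bar\zeta-\zeta)$. By (5.2),
$$\zeta+\bar\zeta=\sum\operatorname{div}(\gamma e_a)e_a.$$
Also $\bar\zeta\perp\mathfrak l$, so $\bar\zeta_+\in\mathfrak l$. It follows that
$$\dot\mu_+=\sum\operatorname{div}(\gamma e_a)Je_a,\qquad\dot\mu_-=-2\mathrm i\zeta_-=2\mathrm i\,d^*_{\mathfrak l}\gamma .$$
The first variation of $\mathsf m-\psi\xi$ is therefore $\dot\mu_--2\sum(\partial_{e_a}\dot\psi)Je_a$. So the coefficient of $t^2$ in (5.3) is
$$4\|d\dot\psi\|^2-4\|d^*_{\mathfrak l}\gamma\|^2-2\|d_{\mathfrak l}\gamma\|^2.$$
Comparing the ground state with the test function $\psi=1$ shows that $d\dot\psi=0$ for the ground state. $\square$

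# Part II. Universality

## 6. From semialgebraic sets to stable modules

In this section we encode the set $Z$ of Theorem 2.1 by commuting matrices which solve a moment map equation.

First we remove the inequalities. For each inequality $q\ge0$, introduce two coordinates $y,y'$ subject to $y+y'=0$ and $y^2=q$. This gives a compact algebraic set $\widehat Z$ with $Z=\widehat Z/\Lambda$, where $\Lambda$ is generated by the transpositions $y\leftrightarrow y'$. Note that $\Lambda$ contains every permutation of the coordinates which preserves each $\Lambda$-orbit of coordinates.

### 6.1. Points and lines

Write each equation of $\widehat Z$ as $u=u'$, where $u,u'$ have non-negative integer coefficients. Choose a finite $\Lambda$-invariant set $\mathcal P$ of polynomials containing $0$, $1$, the coordinates, and all $u,u'$. After enlarging $\mathcal P$, we can order it so that every element other than $0$, $1$ and the coordinates equals $ab+d$ for earlier elements $a,b,d$.

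Call $(a,b,c,d)\in\mathcal P^4$ a *relation* if $c=ab+d$ on $\widehat Z$. By induction, the real solutions $(t_a)_{a\in\mathcal P}$ of all relations with $t_0=0$ and $t_1=1$ are exactly the tuples $t_a=a(z)$ with $z\in\widehat Z$.

Consider the following abstract points and lines, with indices in $\mathcal P$. The second and fourth columns give their *standard positions* in $\mathbb P^2$ at $z$.

| point | position | line | position |
|---|---|---|---|
| $p_{b,c}$ | $[b(z):c(z):1]$ | $\ell_{a,d}$ | $y=a(z)x+d(z)$ |
| $q_a$ | $[1:a(z):0]$ | $v_b$ | $x=b(z)$ |
| $q_\infty$ | $[0:1:0]$ | $\ell_\infty$ | line at infinity |

The incidences are
$$p_{b,c},q_\infty\in v_b,\qquad q_a,q_\infty\in\ell_\infty,\qquad q_a\in\ell_{a,d},$$
together with $p_{b,c}\in\ell_{a,d}$ for each relation $(a,b,c,d)$. We call $p_{0,0},p_{1,1},q_0,q_\infty$ the *frame*. Put
$$N=3+\#\text{points}+2\,\#\text{lines}+\#\text{incidences}.$$
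A further point, incident to $v_0$ and $\ell_{0,0}$ and placed at the origin, raises $N$ by three. We add such points until $N\equiv1\bmod4$.

Let $I$ consist of all points, all lines, and one or two *dummy* indices, chosen so that $m=|I|$ is even. One dummy index is called $0$. The group $\Lambda$ acts on $I$, fixing the frame, the added points and the dummies.

### 6.2. Graded modules

Let $\mathbf e_i$ be the standard basis of $\mathbb Z^I$. Define a $\mathbb Z^I$-graded space $W=\bigoplus W_v$ of dimension $N$ by
$$W_0=\mathbb C^3,\qquad W_{\mathbf e_p}=\mathbb C,\qquad W_{\mathbf e_\ell}=\mathbb C^2,\qquad W_{\mathbf e_p+\mathbf e_\ell}=\mathbb C\quad(p\in\ell),$$
with all other pieces zero. It carries the standard Hermitian and real structures.

A *tuple* is a family $Y=(Y_i)_{i\in I}$ of endomorphisms of $W$ of degrees $-\mathbf e_i$. A real tuple is *regular* if:

- $Y_i$ is injective on $W_v$ whenever $v_i=1$, so that each point and line $i$ acquires a position $Y_iW_{\mathbf e_i}\subset W_0$;
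- the frame is in general position;
- in the projective coordinates which put the frame in standard position, each $p_{b,c}$ has non-zero third coordinate and each $q_a$ has non-zero first coordinate.

Regularity is an open condition. For a regular tuple, let $t_a$ be the second coordinate of $q_a$ divided by the first. Let $\chi(Y)$ be the vector of the $t_a$ as $a$ runs through the coordinate functions. The map $\chi$ is analytic and invariant under graded isomorphisms.

**Lemma 6.1.** *The map $\chi$ is a bijection from isomorphism classes of regular commuting tuples to $\widehat Z$. There are regular tuples $X(z)$, analytic in $z$ on the ambient space of $\widehat Z$, which satisfy $\chi(X(z))=z$ and commute for $z\in\widehat Z$.*

*Proof.* A regular commuting tuple is isomorphic to the diagram of inclusions among the positions of its points and lines. Its isomorphism class is thus a configuration which satisfies the incidences, up to projective transformations.

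Put the frame in standard position. Then $\ell_\infty$ is the line at infinity, the lines $v_b$ are vertical, and the lines $\ell_{0,c}$ are horizontal. The relations $c=0\cdot b+c$ show that $p_{b,c}=(x_b,y_c)$, with $x_0=y_0=0$ and $x_1=y_1=1$.

The line $\ell_{a,d}$ passes through $p_{0,d}$ and $q_a$. Hence every relation gives $y_c=t_ax_b+y_d$. The relations $a=a\cdot1+0$ and $b=1\cdot b+0$ give $t_a=y_a=x_a$. So the configuration is the standard one at a point of $\widehat Z$.

To define $X(z)$, use the vectors in the table for the points. Use the bases $(p_{0,d},q_a)$, $(p_{b,0},q_\infty)$ and $(q_0,q_\infty)$ for the lines. Map $W_{\mathbf e_p+\mathbf e_\ell}$ identically to $W_{\mathbf e_p}$, and map it to $W_{\mathbf e_\ell}$ by projecting the vector $p$ orthogonally onto the plane $\ell$. $\square$

### 6.3. Stability

Choose positive, rational, $\Lambda$-invariant numbers $\nu_p,\nu_\ell$ with $\sum\nu_p+2\sum\nu_\ell=3$ and with $\nu_p>\frac23$ on the frame. Let $d_p$ be the number of lines through $p$, and set
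$$\theta_\ell=1+\nu_\ell,\qquad\theta_p=\frac{1+\nu_p-\sum_{\ell\ni p}\nu_\ell}{d_p+1},\qquad\theta_i=1\ \text{ for dummies}.$$
These numbers are positive. For generic $\nu$, which we assume, $\theta_p$ separates the $\Lambda$-orbits of points.

Let $\vartheta$ act on $W_v$ by the scalar $\vartheta(v)=\sum\theta_iv_i-1$. Then
$$\vartheta(0)=-1,\qquad\vartheta(\mathbf e_\ell)=\nu_\ell,\qquad\vartheta(\mathbf e_p+\mathbf e_\ell)>0,\qquad\vartheta(\mathbf e_p)+\sum_{\ell\ni p}\vartheta(\mathbf e_p+\mathbf e_\ell)=\nu_p. \tag{6.1}$$
In particular, $\operatorname{tr}\vartheta=0$. Thus $\vartheta=\sum\theta_iD_i$, where $D_i$ is the traceless part of the projection onto $\bigoplus_{v_i=1}W_v$.

A tuple is *stable* if $\operatorname{tr}\vartheta|_{W'}<0$ for every invariant graded complex subspace $0\ne W'\ne W$.

**Lemma 6.2.** *Regular commuting tuples are stable.*

*Proof.* By injectivity, $W_0'\neq0$. For the same reason, $W'_{\mathbf e_p}=0$ implies $W'_{\mathbf e_p+\mathbf e_\ell}=0$. So (6.1) gives
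$$\operatorname{tr}\vartheta|_{W'}\le-\dim W_0'+\sum\nu_i\dim W'_{\mathbf e_i}.$$
If $\dim W_0'=1$, then $W_0'$ misses at least three frame points, and the sum is less than $1$. If $\dim W'_0=2$, it misses at least two, and the sum is less than $2$. If $W_0'=W_0$, the trace is at most zero, with equality only for $W'=W$. $\square$

Fix a rational number $\eta>0$ and consider the equation
$$\sum[Y_i,Y_i^\dagger]=-\eta\,\vartheta. \tag{6.2}$$
By King's theorem [Ki, Sec. 6], a stable tuple solves (6.2) for some graded Hermitian metric, which is unique up to a constant factor. Moreover, stability is an open condition, and only scalars among the graded endomorphisms commute with a stable tuple.

Let $K$ be the group of real graded matrices in $\mathrm{SO}(N)$. Since $N$ is odd, $K$ acts freely on stable tuples, and every real graded orthogonal matrix lies in $\pm K$.

**Proposition 6.3.** *For $z$ near $\widehat Z$, there are real solutions $Y(z)\cong X(z)$ of* (6.2) *which depend analytically on $z$. Every regular commuting solution $Y$ of* (6.2) *is $K$-conjugate to $Y(\chi(Y))$.*

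*Proof.* There is a unique graded positive matrix $P(z)$ of determinant one for which $Y(z)=PX(z)P^{-1}$ solves (6.2). By uniqueness, it is real.

Linearise (6.2) along a traceless graded Hermitian matrix $A$, and pair the result with $A$. This gives $2\sum|[A,Y_i]|^2$, which is positive for $A\ne0$. So $P$ is analytic by the implicit function theorem.

The last claim follows from Lemma 6.1 and the uniqueness of the metric. $\square$

## 7. From stable modules to NSNS solutions

In this section we construct the solutions and the manifold $M$.

### 7.1. Solutions on the universal cover

Let $G=G_1\times G_2$ with $G_1=\mathrm{SU}(2)^I$ and $G_2=\mathrm{SU}(W)$. On $G_2$ we take $\kappa=-\operatorname{tr}$. On the $i$-th factor of $G_1$ we take $\kappa=-k_i\operatorname{tr}$, where
$$k_i=\frac{2\big(1+\eta\operatorname{tr}D_i\vartheta\big)}{\eta\,\theta_i}\in\mathbb Q. \tag{7.1}$$
We choose $\eta$ so small that all $k_i$ are positive, that $k_i=k_j$ implies $\theta_i=\theta_j$, and that the matrix $2k_i\delta_{ij}-4\operatorname{tr}D_iD_j$ is positive definite.

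Write
$$\mathfrak d=\mathfrak g_1^-\oplus\mathfrak g_2^+\oplus\mathfrak d',\qquad\mathfrak d'=\mathfrak g_1^+\oplus\mathfrak g_2^-.$$
Let $\mathsf E_i,\mathsf F_i,\mathsf H_i$ be the standard generators of $(\mathfrak g_1^+)_{\mathbb C}$. We always regard traceless endomorphisms of $W$ as elements of $(\mathfrak g_2^-)_{\mathbb C}$. Conjugation with respect to the real form $\mathfrak d$ is $A\mapsto-A^\dagger$.

Put $h_i=\mathsf H_i-2D_i$. Let $\mathfrak t$ be spanned by the elements $\mathrm ih_i$ and the diagonal Cartan subalgebra $\mathfrak t_2\subset\mathfrak g_2^+$. By our choice of $\eta$, it is positive definite. Since the $D_i$ are rational, it is the Lie algebra of a torus $T$.

Let $\alpha_i$ be the $T$-weight of $\mathsf E_i$. An endomorphism of degree $v$ then has weight $-\sum v_i\alpha_i$.

For a tuple $Y$, define
$$\varepsilon_i=a_i\mathsf E_i+Y_i,\qquad a_i=\sqrt{(1+|Y_i|^2)/k_i}.$$
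This is a unit vector of weight $\alpha_i$. We obtain a constant generalised metric
$$V(Y)=\mathfrak g_2^+\oplus V'(Y),\qquad V'(Y)=\operatorname{span}_{\mathbb R}\{\mathrm ih_i,\operatorname{Re}\varepsilon_i,\operatorname{Im}\varepsilon_i\}_{i\in I}\subset\mathfrak d'.$$

The dimension $m+N-1$ of $\mathfrak t$ is even. Fix a maximal isotropic subspace $\mathfrak a\subset\mathfrak t_{\mathbb C}$. Let $\mathfrak n$ be spanned by the $\varepsilon_i$ and the positive root vectors of $\mathfrak g_2^+$. We define $J$ by $\mathfrak l=\mathfrak a\oplus\mathfrak n$.

**Proposition 7.1.** *If $Y$ commutes and solves* (6.2), *then $V(Y)$ satisfies* (A). *It is a homogeneous NSNS solution with constant dilaton.*

*Proof.* We have $[\varepsilon_i,\varepsilon_j]=[Y_i,Y_j]=0$, so $\mathfrak l$ is a subalgebra.

Pairing (6.2) with $D_i$ gives $|Y_i|^2=\eta\operatorname{tr}D_i\vartheta$. By (7.1), this means $2a_i^2=\eta\theta_i$. Hence
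$$\sum[\varepsilon_i,\bar\varepsilon_i]=-\sum\big(a_i^2\mathsf H_i+[Y_i,Y_i^\dagger]\big)=-\sum a_i^2h_i .$$
The roots of $\mathfrak g_2^+$ contribute an element of $\mathfrak t_2$ to $\mu$, so $\mu\in\mathfrak t$. Proposition 5.2 now applies.

The group $G_1^-\times G_2^+$ acts transitively and preserves $V(Y)$. It therefore preserves the ground state, so the dilaton is constant. $\square$

We abbreviate $V(z)=V(Y(z))$. The following consequence of stability will be used twice.

**Lemma 7.2.** *Let $Y$ be stable. Suppose $u\in(\mathfrak g_2^+\oplus\mathfrak d')_{\mathbb C}$ has weight zero and $[u,\varepsilon_i]\in\mathbb C\varepsilon_i$ for all $i$. Then $u\in\mathfrak t_{\mathbb C}$.*

*Proof.* After subtracting an element of $\mathfrak t_{\mathbb C}$, we may assume that $u$ is a traceless graded endomorphism. Since $a_i\neq0$, the hypothesis forces $[u,Y_i]=0$. By stability, $u=0$. $\square$

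### 7.2. The finite quotient

By Section 3.2 and the compactness of $\widehat Z$, the Hessians at the solutions $V(z)$ satisfy a uniform bound
$$\operatorname{Hess}\lambda(\gamma)\le-c\|\gamma\|_{H^1}^2+c'\|\gamma\|^2_{L^2}\qquad\text{on }\ker\delta,$$
with $c>0$. They are therefore negative definite on all sufficiently large $T$-weights. Choose an odd prime $\mathsf p\nmid N$ so large that this applies to every non-zero weight which is trivial on the $\mathsf p$-torsion subgroup $T[\mathsf p]$.

Let $Q=Q_8^I\subset G_1^-$ be the product of the standard quaternion groups. Let $\tau\colon G\to G$ act on the dummy factor $0$ by left multiplication with $\omega=\operatorname{diag}(e^{\mathrm i\pi/4},e^{-\mathrm i\pi/4})$, and on all other factors by entrywise complex conjugation. Then $\tau$ normalises $Q$ and $T$, and $\tau^2\in Q$. We set
$$\Gamma=\langle Q,\,T[\mathsf p],\,\tau\rangle,\qquad M=\Gamma\backslash G .$$

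**Lemma 7.3.** *The finite group $\Gamma$ acts freely and preserves the orientation and $H_0$. It preserves $V(Y)$ if and only if $Y$ is real.*

*Proof.* An element of $Q\times T[\mathsf p]$ acts on the $i$-th factor of $G_1$ by $g\mapsto q_igt_i^{-1}$. If it has a fixed point, then $q_i$ is conjugate to $t_i$. Their orders are coprime, so both are trivial.

The kernel of $T\to G_1^+$ is the product of $\exp\mathfrak t_2$ with a group of exponent dividing $N$. So our element is a right translation of $G_2$, and having a fixed point it is trivial.

The remaining elements of $\Gamma$ act on the factor $0$ by $g\mapsto\omega q_0gt_0^{-1}$. Here $\omega q_0\ne1$ has order a power of two, so there is no fixed point.

Complex conjugation on $\mathfrak{su}(r)$ has a $(-1)$-eigenspace of dimension $\frac12r(r+1)-1$. This is even for $r=2$ and for $r=N$, which gives the claim on orientations. All generators preserve $H_0$. Finally, $\tau$ takes $V(Y)$ to $V(Y^c)$, where $Y^c$ is the entrywise conjugate tuple. $\square$

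Thus each $V(z)$ with $z\in\widehat Z$ descends to a solution on $M$. We identify data on $M$ with $\Gamma$-invariant data on $G$. This does not change $\lambda$, because ground states are invariant.

## 8. All nearby solutions

In this section we show that our family contains every nearby solution on $M$. Fix $z\in\widehat Z$ and put $V=V(z)$. Let $\mathcal C$ be the finite-dimensional space of constant sections of $\operatorname{Hom}(V,V^\perp)$ which are invariant under both $T$ and $\Gamma$. Write $V^\perp=\mathfrak g_1^-\oplus V''$ with $V''\subset\mathfrak d'$.

### 8.1. Zero modes

**Proposition 8.1.** *The solution $V$ on $M$ is linearly stable, and the kernel of its Hessian on $\ker\delta$ lies in $\mathcal C$.*

*Proof.* Decompose a $\Gamma$-invariant $\gamma\in\ker\delta$ into $T$-weights. By the choice of $\mathsf p$, the Hessian is negative definite on the non-zero weights. On weight zero it is non-positive, by Proposition 5.2. This proves stability. It also shows that an element $\gamma$ of the kernel is $T$-invariant and satisfies $d_{\mathfrak l}\gamma=0$ and $d^*_{\mathfrak l}\gamma=0$.

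By the Peter–Weyl theorem, we may treat separately the components of $\gamma|_{\mathfrak l}$ with values in
$$\mathcal M=R\otimes R^*\otimes L_{\mathbb C},\qquad L\in\{\mathfrak g_1^-,V''\}.$$
Here $R=R_1\otimes R_2$ is an irreducible representation of $G$, with $\mathfrak g^+$ acting on $R$ and $\mathfrak g^-$ on $R^*$. We must show that a non-zero component has $R$ trivial.

A cocycle killed by $d_{\mathfrak l}^*$ is orthogonal to all coboundaries. A non-zero component therefore gives $\mathrm H^1(\mathfrak l,\mathcal M)^T\neq0$. By the Hochschild–Serre spectral sequence, $\mathrm H^*(\mathfrak n,\mathcal M)^T\ne0$.

Projection to $\mathfrak g^+_{\mathbb C}$ identifies $\mathfrak t_{\mathbb C}\oplus\mathfrak n$ with a Borel subalgebra. By Lie's theorem, $R^*\otimes L_{\mathbb C}$ has an invariant filtration with one-dimensional quotients, on which $\mathfrak n$ acts trivially. Hence some weight of $\mathrm H^*(\mathfrak n,R)$ is the negative of a weight of $R^*\otimes L_{\mathbb C}$.

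By Kostant's theorem [Ko], the weights of $\mathrm H^*(\mathfrak n,R)$ are $w(\varpi+\rho)-\rho$. Here $\varpi$ is the highest weight of $R$, the vector $\rho$ is the half-sum of the positive roots, and $w$ runs through the Weyl group.

The weights of $R^*\otimes L_{\mathbb C}$ vanish on $\mathfrak t_2$. This forces $R_2$ to be trivial, and then $T$ acts trivially on $R^*$. On $h_i$, Kostant's weights take the value $\varpi_i$ or $-\varpi_i-2$. There are two cases.

- If $L=\mathfrak g_1^-$, then $h_i$ acts on $L$ by zero. So $\varpi=0$.
- If $L=V''$, then $h_i$ has eigenvalues in $\{0,\pm2\}$ on $L_{\mathbb C}$. So every $\varpi_i$ is $0$ or $2$. The group $Q$ acts on this component only through $R^*$, and $Q_8$ has no fixed vector in the adjoint representation. Thus $Q$-invariance gives $\varpi=0$. $\square$

**Corollary 8.2.** *Near $0$, the Kuranishi space of $V$ on $M$ lies in $\mathcal C$.*

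*Proof.* The operator $\delta$ has constant coefficients and is $T$-equivariant. Averaging over $G$ and over $T$ therefore splits $\ker\delta=\mathcal C_0\oplus\mathcal C_1$, with $\mathcal C_0\subset\mathcal C$ and $\mathcal C_1\perp\mathcal C$.

By Section 5.2 and equivariance, $\mathcal E$ maps $\mathcal C$ to $\mathcal C$. So the symmetric operator $\mathcal E'(0)$ preserves $\mathcal C_1$. There it is the restriction of a self-adjoint elliptic operator, and it is injective by Proposition 8.1. Hence it is invertible on $\mathcal C_1$.

By the implicit function theorem, for small $\gamma_0\in\mathcal C_0$ the equation $\operatorname{pr}_{\mathcal C_1}\mathcal E(\gamma_0+\gamma_1)=0$ has a unique small solution $\gamma_1\in\mathcal C_1$. But $\gamma_1=0$ is a solution. $\square$

### 8.2. The finite-dimensional problem

Let $\gamma\in\mathcal C$ be small. The weight-$\alpha_i$ part of $(V_\gamma)_{\mathbb C}$ is a line. It is spanned by $\varepsilon_i(Y^\gamma)$ for a unique tuple $Y^\gamma$, which depends analytically on $\gamma$. This tuple is real by $\tau$-invariance. Being close to $Y(z)$, it is regular and stable.

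**Proposition 8.3.** *If $\gamma\in\mathcal C$ is small and $V_\gamma$ is a solution, then $V_\gamma=V(Y^\gamma)$, and $Y^\gamma$ is a commuting solution of* (6.2).

*Proof.* Transport the frame and $J$ by $e^\gamma$, and form $\mathfrak l,\mu,C,F$ at $V_\gamma$. With $\psi=1$, equation (5.3) reads
$$\lambda(V_\gamma)-\lambda(V)=\langle\mu-\xi,\mu-\xi\rangle+\tfrac43C-2F .$$

Let $\mathfrak z$ be the orthogonal complement of $\mathfrak t$ in the zero weight space of $\mathfrak d$. That weight space has positive index $m+N-1=\dim\mathfrak t$, so $\mathfrak z$ is negative definite. The vector $\mu$ has weight zero. By the second formula of (5.1), its pairing with $\mathfrak t$ is independent of $\gamma$. Thus $\mu-\xi\in\mathfrak z$.

The weights of $\mathfrak l$ lie in a pointed cone, so only vectors of weight zero contribute to $C$. The bracket $v$ of two such vectors lies in $\mathfrak z_{\mathbb C}$, whence $|v_+|\le|v_-|$. This gives $C\le F$, and so
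$$\lambda(V_\gamma)-\lambda(V)\le\langle\mu-\xi,\mu-\xi\rangle-\tfrac23F\le0 .$$
The analytic function $\lambda|_{\mathcal C}$ is locally constant on its critical set. Hence $\mu=\xi$ and $F=0$.

By $Q$-invariance, $V_\gamma$ is orthogonal to $\mathfrak g_1^-$. Since $F=0$, the weight-zero part of $\mathfrak l$ preserves each line $\mathbb C\varepsilon_i$. By Lemma 7.2, it lies in $\mathfrak t_{\mathbb C}$. Hence $V_\gamma=V(Y^\gamma)$.

Next, $\alpha_i+\alpha_j$ is not a weight of $V_\gamma$, so $F=0$ gives $[Y_i^\gamma,Y_j^\gamma]=0$. Finally, the $\mathfrak g_2^-$-component of the equation $\mu=\xi$ is (6.2). $\square$

## 9. Equivalences between the solutions

In this section we determine when two members of the family are related by a diffeomorphism of $M$. The main task is to recover the Lie algebra $\mathfrak d'$ from the geometry. Throughout, $Y=Y(z)$ and $V=V(z)$ with $z\in\widehat Z$.

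Every point lies on a line, so $N\ge3+2\,\#\text{points}+2\,\#\text{lines}$. It follows that
$$3m<2N,\qquad\dim\bigoplus\nolimits_{v_i=1}W_v<\tfrac12N\quad\text{for all }i\in I. \tag{9.1}$$

**Lemma 9.1.** *Let $A$ be an endomorphism of degree $\beta\in\mathbb N_0^I\setminus\{0\}$ which commutes with $Y_j$ whenever $\beta_j=0$. Then $A=0$.*

*Proof.* We may assume that $\beta$ is $\mathbf e_p$, $\mathbf e_\ell$ or $\mathbf e_p+\mathbf e_\ell$. If $\beta_p=1$ for a point $p$, let $j$ range over the other points. Otherwise, let $j$ range over the lines other than $\ell$.

In both cases $W_{\beta+\mathbf e_j}=0$, so $A$ kills $Y_jW_{\mathbf e_j}$. These subspaces span $W_0$, so $A|_{W_0}=0$.

The only remaining components of $A$ are maps $W_{\mathbf e_j}\to W_{\mathbf e_i+\mathbf e_j}$ with $\beta=\mathbf e_i$ and $j\ne i$. They vanish because $Y_jA=AY_j=0$ on $W_{\mathbf e_j}$, while $Y_j$ is injective on $W_{\mathbf e_i+\mathbf e_j}$. $\square$

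Call $s\in\Gamma(V^\perp)$ *parallel* if $[e,s]_-=0$ for all $e\in\Gamma(V)$. Define parallel sections of $V$ symmetrically. These conditions are tensorial in $e$.

**Lemma 9.2.** *On $G$, the parallel sections of $V^\perp$ are the elements of $\mathfrak g_1^-$. The parallel sections of $V$ are constant, and they include $\mathfrak g_2^+$.*

*Proof.* The space $V'(Y)$ is the graph of the linear map $\Xi\colon\mathfrak g_1^+\to\mathfrak g_2^-$ given by
$$\Xi\mathsf E_i=Y_i/a_i,\qquad\Xi\mathsf F_i=Y_i^\dagger/a_i,\qquad\Xi\mathsf H_i=-2D_i .$$

Let $s_1+s_2$ be a parallel section of $\mathfrak g_1^-\oplus V''$. Since $\mathfrak g_1^-$ commutes with $V$, the part $s_1$ is constant. Taking $e\in\mathfrak g_2^+$ shows that $s_2$ is a function on $G_1$. It satisfies
$$x^ls_2=-[x+\Xi x,s_2]_-\qquad(x\in\mathfrak g_1^+),$$
where the bracket is taken pointwise.

This system is invariant under left translations, and its solutions are determined by their values at the identity. These values thus form a representation $S\subset V''$ of $\mathfrak g_1$, on which $x$ acts by $[x+\Xi x,\cdot\,]_-$.

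Suppose $v\neq0$ is a lowest weight vector of an irreducible summand of $S_{\mathbb C}$. Its weight is $-\sum\beta_i\alpha_i$ with $\beta\in\mathbb N_0^I$, and $[\varepsilon_j,v]\in V_{\mathbb C}$ whenever $\beta_j=0$.

- If $\beta=0$, Lemma 7.2 gives $v\in\mathfrak t_{\mathbb C}\cap V^\perp_{\mathbb C}=0$.
- If $\beta\ne0$, write $v=v_1+A$ according to $\mathfrak d'=\mathfrak g_1^+\oplus\mathfrak g_2^-$. For $\beta_j=0$, the vector $[\varepsilon_j,v]=[Y_j,A]$ lies in $V_{\mathbb C}\cap(\mathfrak g_2^-)_{\mathbb C}=0$. By Lemma 9.1, $A=0$. So $v\in(\mathfrak g_1^+)_{\mathbb C}\cap V^\perp_{\mathbb C}=0$.

Both cases are contradictory, so $S=0$.

For sections of $V$, exchange the roles of the two factors. The $\mathfrak g_2^+$-part of a parallel section is constant. The $V'(Y)$-parts form a translation-invariant space of functions on $G_2$, of real dimension at most $3m<2N$. For $N\geq5$, every real representation of $\mathrm{SU}(N)$ of such a dimension is trivial. So these functions are constant. $\square$

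**Proposition 9.3.** *The solutions $V(z)$ and $V(z')$ on $M$ are diffeomorphic if and only if $z'\in\Lambda z$.*

*Proof.* Left translations of $G_2$ by $K$ commute with $\Gamma$ and act on tuples by conjugation. So $K$-conjugate tuples give diffeomorphic solutions.

For $\sigma\in\Lambda$, choose $u\in\mathrm{SO}(N)$ with $uW_v=W_{\sigma v}$. Permute the factors of $G_1$ by $\sigma$, and translate $G_2$ on the left by $u$. This map normalises $\Gamma$ and preserves $\kappa$. It takes $Y(z)$ to a regular commuting solution of (6.2) with $\chi=\sigma z$. By Proposition 6.3, this proves one implication.

For the converse, we proceed in three steps.

*(1) Recovering $\mathfrak d'$.* A diffeomorphism between the two pairs $(g,H)$ lifts to $G$. Using the splittings determined by the two generalised metrics, it induces an automorphism $\Phi$ of the Courant algebroid $E$ which takes $V(z)$ to $V(z')$.

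By Lemma 9.2, $\Phi$ preserves $\mathfrak g_1^-$ and maps $\mathfrak g_2^+$ to constant sections of $V(z')$. Projecting to $\mathfrak d'$ gives a homomorphism of rank at most $3m<\dim\mathfrak g_2$, which must vanish. So $\Phi$ preserves $\mathfrak u=\mathfrak g_1^-\oplus\mathfrak g_2^+$.

Now $\mathfrak d'$ consists of the sections which are pointwise orthogonal to $\mathfrak u$ and commute with it. Hence $\Phi$ restricts to an isometric automorphism $(\varphi_1,\varphi_2)$ of $\mathfrak g_1^+\oplus\mathfrak g_2^-$. It satisfies $\varphi_2\Xi=\Xi'\varphi_1$, where $\Xi'$ belongs to $z'$.

After composing with $\tau$ if necessary, we have $\varphi_2=\operatorname{Ad}_u$ for a unitary $u$. The map $\varphi_1$ permutes the simple factors by a permutation $\sigma$ of $I$ which preserves the $k_i$. Dummies go to dummies, since they label the factors on which $\Xi$ vanishes.

*(2) Recovering the grading.* The normaliser of $V'(Y)$ in $\mathfrak d'$ consists of the pairs $(x,A)$ with $[A,\Xi y]=\Xi[x,y]$ for all $y$. It is $T$-invariant and contains the elements $\mathrm ih_i$.

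Suppose its complexification contains a weight vector $(\mathsf F_i,A)$. Taking $y=\mathsf E_j$ for $j\ne i$, Lemma 9.1 gives $A=0$. Taking $y=\mathsf E_i$ then gives $D_i=0$, so $i$ is a dummy.

For every other $i$, the normaliser therefore projects onto $\mathbb R\,\mathrm i\mathsf H_i$ in the $i$-th factor. It follows that $\varphi_1\mathsf H_i=\pm\mathsf H_{\sigma i}$ and $uD_iu^{-1}=\pm D_{\sigma i}$.

By (9.1), the positive eigenspace of each $D_i$ has dimension less than $N/2$. So all signs are positive. Consequently $uW_v=W_{\sigma v}$, and $uY_i(z)u^{-1}$ is a non-zero multiple of $Y_{\sigma i}(z')$.

*(3) Recovering $z$.* By step (2), $\sigma$ takes points to points. The map $u|_{W_0}$ takes the position of a point $p$ at $z$ to that of $\sigma p$ at $z'$.

Since $\sigma$ preserves the $k_i$, it preserves $\theta$. It therefore maps each point into its own $\Lambda$-orbit. In particular it fixes the frame, so $u|_{W_0}$ is a scalar in the standard coordinates.

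Comparing the points $q_a$ for the coordinate functions $a$, we see that $z'$ arises from $z$ by a permutation which preserves each $\Lambda$-orbit of coordinates. Thus $z'\in\Lambda z$. $\square$

## 10. Proofs of the main results

*Proof of Theorem 2.1.* The levels $k_i$ are rational, so $[H_0]\in\mathrm H^3(M;\mathbb R)$ is a non-zero multiple of a rational class. Rescale all solutions by one constant, so that their flux class $\mathfrak h$ comes from an integral class divisible by the order of the torsion subgroup of $\mathrm H^3(M;\mathbb Z)$. Let $\mathcal G$ be a gerbe with this class. Then a diffeomorphism preserves $[\mathcal G]$ if and only if it preserves $\mathfrak h$.

We have $b_1(M)=b_2(M)=0$. So the closed dilaton 1-form of [BS] is exact, and a connection on $\mathcal G$ is determined up to isomorphism by its curvature. Every closed form in $\mathfrak h$ is such a curvature. This proves (1).

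By Proposition 9.3, the family $V(z)$ induces a continuous injection
$$Z=\widehat Z/\Lambda\longrightarrow\mathfrak M(M,\mathfrak h).$$
The source is compact and the target is Hausdorff, so this is a closed embedding. By Lemma 3.2, Corollary 8.2 and Propositions 8.3 and 6.3, every solution near some $V(z)$ is diffeomorphic to some $V(z')$. So the image is open, which proves (2).

Claim (3) follows from Propositions 7.1 and 8.1.

For (4) we have $\widehat Z=Z$, and the family is smooth by Proposition 6.3. Fix $z$, and let $\mathfrak k$ be the Lie algebra of $K$.

The elements of $\mathfrak d$ invariant under $T$ and $\Gamma$ lie in $\mathfrak k+\mathfrak t$, and $\mathfrak t$ preserves $V(z)$. Hence $\mathcal C_0=\mathcal C\cap\ker\delta$ is the orthogonal complement in $\mathcal C$ of the tangent space to the $K$-orbit of $V(z)$. Since $K$ acts freely on this orbit, moving along orbits defines a local analytic retraction $r\colon\mathcal C\to\mathcal C_0$.

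Regard $V(z')$ as a point of $\mathcal C$ through the chart $\gamma\mapsto V_\gamma$. The maps
$$z'\longmapsto r\big(V(z')\big),\qquad\gamma\longmapsto\chi(Y^\gamma)$$
are analytic on ambient neighbourhoods. By Corollary 8.2 and Propositions 8.3 and 6.3, they restrict to mutually inverse maps between $(Z,z)$ and $(\mathcal K,0)$. $\square$

*Proof of Theorem 2.2.* One implication is Theorem 4.2. For the other, a finite simplicial complex is cut out by $x_i\ge0$, by $\sum x_i=1$, and by $\prod_{i\in\sigma}x_i=0$ for each non-face $\sigma$. Apply Theorem 2.1. $\square$

*Proof of Corollary 2.3.* Let $(X,x_0)$ be the given germ, and choose an integer $R>|x_0|$. The compact algebraic set
$$Z=\{(x,y):x\in X,\ |x|^2+y^2=R^2\}$$
has the germ $(X,x_0)$ at both points above $x_0$. Apply Theorem 2.1(3) and (4). $\square$

*Proof of Corollary 2.4.* Embed the polyhedron $P$ in $\mathbb R^n$ as a retract of a bounded open set $O$. By polynomial approximation, there is a rational polynomial $q$ which is positive on $P$, negative outside $O$, and has $0$ as a regular value. Then $Z=\{y^2=q(x)\}$ is a closed manifold which has $P$ as a retract. Apply Theorem 2.1 to $Z$.

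A smooth family of solutions over a cartesian space $c$ induces a continuous map $c\to\mathfrak M(M,\mathfrak h)$, which depends only on the isomorphism class of the family. Since $c$ is connected, the families which land in $Z$ form a summand $\mathbb M_Z$ of the stack $\mathbb M\mathrm{dl}_{NS}(\mathcal G)$.

Fix a connection on $\mathcal G$ whose curvature is the rescaled $H_0$, and add to it the 2-forms $b(z)$ of our solutions. This gives morphisms of presheaves on cartesian spaces
$$C^\infty(-,Z)\longrightarrow\mathbb M_Z\longrightarrow C^0(-,Z)$$
whose composite is the inclusion.

Apply $S$, and restrict extended simplices to standard simplices. The composite becomes the usual equivalence from the smooth to the continuous singular complex of $Z$. Thus $Z$ is a homotopy retract of $S\,\mathbb M_Z$, which is a union of components of $S\,\mathbb M\mathrm{dl}_{NS}(\mathcal G)$. $\square$
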